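\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\uparrow}}

\title{Every Regular Language Has a Power with a Regular Centraliser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two languages $X$ and $Y$ are conjugate if the equation $XZ=ZY$ has a nonempty solution. Its solutions are called witnesses, and for $X=Y$ the largest witness is the centraliser of $X$. Conway asked in 1971 whether the centraliser of a regular language is regular. Kunc showed that it need not be recursively enumerable, even for a finite language. We show that this failure disappears on passing to a power. Let $X$ and $Y$ be regular languages without the empty word.
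\begin{enumerate}
\item The largest solution of $X^pZ=ZY^p$ is regular for some $p\ge1$. If $X$ and $Y$ are finite, it is regular for all but finitely many $p$.
\item For every witness $Z$, the language $X^kX^*Z$ is regular for all large $k$. If $X$ and $Y$ are finite, it equals $X^kX^*F$ for a finite set $F$.
\end{enumerate}
The second statement extends the Lyndon--Sch\"utzenberger theorem on the equation $uz=zv$ from words to regular languages. It implies that conjugate regular languages always have a nonempty regular witness, and hence that conjugacy is semi-decidable. We also show that these regularity results cannot be made effective. The same construction shows that the largest solution of $ZY\subseteq XZ$, which is regular by a theorem of Kunc, is not computable.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Two words $u$ and $v$ are cyclic shifts of each other exactly when $uz=zv$ for some word $z$. Lyndon and Sch\"utzenberger found all the solutions of this equation.

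\begin{theorem}[Proposition 1.3.4 of \cite{Lot}]\label{thm:LS}
Let $u$ and $v$ be nonempty words. A word $z$ satisfies $uz=zv$ if and only if there are words $x,y$ with $u=xy$, $v=yx$ and $z\in u^*x$.
\end{theorem}

A solution is thus a short word preceded by a power of $u$. There are two ways to pass from words to sets. The first keeps $z$ a word and lets $(u,v)$ range over a set of pairs. This is the route of Aiswarya, Manuel and Sunny \cite{AMS}. They prove that all pairs in a monoid $G^*$ are conjugate if and only if one word $z$ satisfies $uz=zv$ throughout $G$, or $zu=vz$ throughout $G$. They go on to decide the conjugacy of rational relations.

The second way replaces all three words by languages:
\begin{equation}\label{eq:conj}
XZ=ZY.
\end{equation}
We call a solution $Z$ a \emph{witness} of $(X,Y)$. The languages $X$ and $Y$ are \emph{conjugate} if they have a nonempty witness \cite{CKM}. Equation \eqref{eq:conj} has been solved in special cases, and its general solution is recorded as open in \cite{AMS}. It is the subject of this paper.

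\begin{example}
The pair $(\{a,ab\},\{a,ba\})$ has the witness $\{a\}$. The pair $(\{a\},\{a,aa\})$ has the witness $a^*$. The latter pair has no nonempty finite witness, as one sees by comparing the longest words on the two sides of \eqref{eq:conj}.
\end{example}

A union of witnesses is a witness, so there is a largest one. For $X=Y$ it is the \emph{centraliser} $C(X)$. Conway \cite{Con} asked whether $C(X)$ is regular whenever $X$ is. After a series of positive answers for restricted classes, Kunc \cite{KuncPower} constructed a finite language whose centraliser is not recursively enumerable. Our first result is that Conway's question nevertheless has a positive answer for a suitable power of every regular language.

\begin{theorem}\label{thm:conway}
Every regular language $X$ has a power $X^p$, $p\ge1$, whose centraliser is regular. If $X$ is finite, then $C(X^p)$ is regular for all but finitely many $p$.
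\end{theorem}

Our second result applies to every witness. Write $X^{\ge k}$ for $X^kX^*$.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be regular languages that do not contain the empty word, and let $Z$ be any witness of $(X,Y)$. For all sufficiently large $k$, the language $X^{\ge k}Z$ is a regular witness. If $X$ and $Y$ are finite, there is a finite set $F$ such that, for all sufficiently large $k$,
\[X^{\ge k}Z=X^{\ge k}F=FY^{\ge k}.\]
\end{theorem}

The set $F$ plays the role of the word $x$ in Theorem~\ref{thm:LS}. Nothing is assumed about $Z$. In particular, Kunc's centraliser becomes regular when it is multiplied by a high power of his language. Another consequence is that conjugate regular languages always have a nonempty regular witness, so their conjugacy is semi-decidable. We show in Section~\ref{sec:deciding} that the size of such a witness has no computable bound.

\begin{example}
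The qualifications in the two theorems are needed. Kunc's language shows that we cannot take $p=1$ or $k=0$. For $X=Y=\{a\}$, every subset of $a^*$ is a witness, so $X^{\ge k}$ cannot be replaced by $X^k$. For $X=Y=\{\eps\}$, every language is a witness, so the empty word must be excluded in Theorem~\ref{thm:main}. Finally, for $X=Y=\{a^nb^n\mid n\ge1\}$ and $Z=\{\eps\}$, no language $X^{\ge k}Z$ is regular.
\end{example}

We next outline the proofs and then discuss earlier work.

\subsection{Witnesses of a Pair of Powers}

Equation \eqref{eq:conj} can be read as a game played on a word \cite{KuncPower,JO}. An attacker appends a word of $Y$, and a defender must delete a prefix that lies in $X$. Alternatively, the attacker prepends a word of $X$, and the defender must delete a suffix that lies in $Y$. The largest witness consists of the words from which the defender can play forever. Kunc simulates a counter machine by moves that alternate between the two ends of the word and leave its middle intact.

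Now consider the game for $(X^n,Y^n)$, played from a word $v$ of length at most $n$. A single move consumes all of $v$. So $v$ matters only through the ways in which it can be cut into words of $X$, or of $Y$. This suggests two questions.

\begin{question}\label{q:replace}
When can the defender's reply from $v$ be reused from a different word $w$, which may be much longer?
\end{question}

\begin{question}\label{q:finite}
Do finitely many words $v$ of a witness provide replies for all of its words?
\end{question}

To answer them, we record for each word the largest number of factors that can be cut from it, separately for each type of leftover. For regular $X$ and $Y$ these numbers form a vector of fixed dimension, which we call the \emph{profile}. A reply from $v$ can be reused from any word with a larger profile, because surplus factors can be kept for later moves. This answers Question~\ref{q:replace}. Dickson's lemma then answers Question~\ref{q:finite}. The exponent is chosen last, larger than the lengths of the finitely many words that it provides.

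\subsection{Related Work}

\subparagraph*{Conjugacy of Languages:}
Cassaigne, Karhum\"aki and Ma\v{n}uch \cite{CKM} characterise the conjugate two-element sets, and the sets that have a two-element biprefix witness. Cassaigne, Karhum\"aki and Salmela \cite{CKS} prove that the largest witness of two finite biprefix codes is regular. The common witnesses of \cite{AMS} give singleton witnesses in our sense: if $uz=zv$ for all $(u,v)\in G$, then $\{z\}$ is a witness of the two projections of $G$. See \cite{KO} for a survey of language equations.

\subparagraph*{Conway's Problem:}
The centraliser is known to be regular for regular prefix codes \cite{Rat}, for languages of two or three words \cite{CKO,KP}, and for regular codes \cite{KLP}. Kunc's counterexample is in \cite{KuncPower}, and Jeandel and Ollinger \cite{JO} give another proof. We know of no earlier regularity theorem for \eqref{eq:conj} that covers all regular, or all finite, languages.

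\subparagraph*{Well Quasi-Orders:}
Proving regularity by means of a well quasi-order is a method of Ehrenfeucht, Haussler and Rozenberg \cite{EHR}. The work closest to ours is that of Kunc \cite{KuncWqo}. He uses this method to prove that the largest solution of the one-sided inequality $ZY\subseteq XZ$ is regular whenever $X$ is regular. His order is compatible with single moves in one direction. By his counterexample, the same cannot be achieved for both directions at once. Our order is simpler. It works in both directions, but only for sufficiently long moves. Kunc's proof is not constructive, and to our knowledge it has been open whether his solution can be computed. Corollary~\ref{cor:noncomp} shows that it cannot.

\subparagraph*{Others:}
Section~\ref{sec:deciding} uses two known ideas. Counter values are represented by numbers of factors, as in the undecidability proofs for finite substitutions \cite{HH,KuncSubst}. Errors in a computation are detected by two opposite weights for each counter, as for weighted automata \cite{ABK}. Our positive results have an analogue in commutative algebra, where the ideals $I^{n+1}:I^n$ of a Noetherian ring stabilise to the Ratliff--Rush closure of $I$ \cite{RR}.

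\subsection{Organisation of the Paper}

Section~\ref{sec:tools} introduces witnesses of powers and profiles. Section~\ref{sec:theorems} states the two regularity theorems in full and derives their consequences. Their proofs are in Sections~\ref{sec:existence} and~\ref{sec:largest}. Section~\ref{sec:deciding} treats effectiveness, and Section~\ref{sec:conclusion} lists open questions.

\section{Combinatorial Tools on Languages}\label{sec:tools}

Languages are subsets of $A^*$ for a finite alphabet $A$. We write $s^{-1}X=\{t\mid st\in X\}$ and $Ys^{-1}=\{t\mid ts\in Y\}$. A language is \emph{proper} if it is nonempty and does not contain $\eps$. If $X$ is proper, every word of $X^n$ has length at least $n$.

\subsection{Closed Witnesses and Witnesses of Powers}

\begin{definition}
Fix languages $X$ and $Y$, and let $b\ge1$. A \emph{$b$-witness} is a language $Z$ with $X^bZ=ZY^b$. The union of all $b$-witnesses is denoted by $W_b$. A language $Z$ is \emph{closed} if $XZ\subseteq Z$ and $ZY\subseteq Z$.
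\end{definition}

\begin{proposition}\label{prop:basic}
The following hold for all $b\ge1$.
\begin{enumerate}
\item[(a)] A $b$-witness is a $c$-witness for every positive multiple $c$ of $b$. Hence $W_b\subseteq W_c$.
\item[(b)] $W_b$ is a closed $b$-witness.
\item[(c)] If $Z$ is a witness, then $X^*Z$ is a closed witness.
\item[(d)] $X^{b-1}W_b\subseteq W_1$ and $W_bY^{b-1}\subseteq W_1$.
\item[(e)] If $UY^b\subseteq X^bW_b$ and $X^bU\subseteq W_bY^b$, then $U\subseteq W_b$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Apply the equation $c/b$ times.

(b) Products distribute over unions, so $W_b$ is a $b$-witness. Then $XW_b$ and $W_bY$ are $b$-witnesses too, and so they are contained in $W_b$.

(c) We have $X(X^*Z)=X^*XZ=(X^*Z)Y$, and this language is contained in $X^*Z$.

(d) Let $Z'=\bigcup_{i+j=b-1}X^iW_bY^j$. Both $XZ'$ and $Z'Y$ are unions of the languages $X^iW_bY^j$ with $i+j=b$. The first omits the term $W_bY^b$ and the second omits the term $X^bW_b$. These two terms are equal, so $Z'$ is a witness.

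(e) For $U'=U\cup W_b$ we have $U'Y^b\subseteq X^bW_b\subseteq X^bU'$ and $X^bU'\subseteq W_bY^b\subseteq U'Y^b$. So $U'$ is a $b$-witness.
\end{proof}

\begin{remark}\label{rem:proper}
Pairs that are not proper are easily dealt with. If $X$ and $Y$ are both empty, or both contain $\eps$, then $W_b=A^*$ for all $b$. In every other case in which $X$ or $Y$ is not proper, $W_b=\emptyset$. Indeed, for nonempty $Z$, either just one of $X^bZ$ and $ZY^b$ is empty, or their shortest words differ in length.
\end{remark}

\subsection{Profiles of Words}

For the rest of this section, $X$ and $Y$ are proper and regular. Say that two words $s,s'$ have the same \emph{type} if $s^{-1}X=s'^{-1}X$, $Ys^{-1}=Ys'^{-1}$, and both or neither of them are empty. This partitions $A^*$ into finitely many regular languages $P_1,\dots,P_r$.

\begin{definition}[Profile]
The \emph{profile} of a word $w$ is the vector of the $2r$ integers
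\[\alpha_i(w)=\max\{j\ge0\mid w\in X^jP_i\},\qquad \beta_i(w)=\max\{j\ge0\mid w\in P_iY^j\},\]
where $1\le i\le r$ and $\max\emptyset=-1$. We write $v\preceq w$ if the profile of $v$ is componentwise at most that of $w$. For $B\subseteq A^*$, let $\up B=\{w\mid v\preceq w\text{ for some }v\in B\}$.
\end{definition}

The maxima exist because $j\le|w|$.

\begin{lemma}[Basis Lemma]\label{lem:basis}
Every language $S$ has a finite subset $B$ with $S\subseteq\up B$. For every finite $B$, the language $\up B$ is regular.
\end{lemma}

\begin{proof}
By Dickson's lemma \cite{Dic}, every subset of $\{-1,0,1,\dots\}^{2r}$ has finitely many minimal elements, and each of its elements lies above one of them. Apply this to the profiles of the words of $S$, and put into $B$ one word of $S$ for each minimal profile.

For $j\ge0$, the condition $\alpha_i(w)\ge j$ defines the regular language $X^{\ge j}P_i$, and the condition $\beta_i(w)\ge j$ defines $P_iY^{\ge j}$. For $j=-1$ both conditions define $A^*$. So $\up B$ is a finite union of finite intersections of regular languages.
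\end{proof}

We call such a set $B$ a \emph{basis} of $S$. The next lemma says that a word can be replaced by one of larger profile without losing factors.

\begin{lemma}[Replacement Lemma]\label{lem:replace}
Let $v\preceq w$, $t\in A^*$ and $n\ge0$. If $vt\in X^n$, then $wt\in X^{\ge n}$. If $tv\in Y^n$, then $tw\in Y^{\ge n}$.
\end{lemma}

\begin{proof}
The two statements are symmetric, and we prove the first. Write $vt=x_1\cdots x_n$ with all factors in $X$. Let $j$ be the largest index with $|x_1\cdots x_j|\le|v|$, and write $v=x_1\cdots x_js$. Let $P_i$ be the type of $s$. Then $\alpha_i(w)\ge\alpha_i(v)\ge j$, so $w=x's'$ with $x'\in X^{\ge j}$ and $s'\in P_i$.

If $j=n$, then $s=t=\eps$. Hence $s'=\eps$ and $wt=x'\in X^{\ge n}$.

If $j<n$, then $x_{j+1}=st'$ and $t=t'x_{j+2}\cdots x_n$ for some word $t'$. Since $s$ and $s'$ have the same type, $s't'\in X$. Hence $wt=x'(s't')x_{j+2}\cdots x_n\in X^{\ge n}$.
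\end{proof}

\section{Regular Witness Theorems}\label{sec:theorems}

In this section we state the two theorems on which the paper rests, and we derive Theorems~\ref{thm:conway} and~\ref{thm:main} from them.

\subsection{Regularity Theorem for a Closed Witness}

\begin{theorem}[Regular Witness Theorem]\label{thm:witness}
Let $X$ and $Y$ be proper regular languages, and let $Z$ be a closed witness. There is $k\ge1$ with the following properties.
\begin{enumerate}
\item The language $X^nZ$ is regular for every $n\ge k$.
\item If $X$ and $Y$ are finite, there is a finite set $F\subseteq Z$ such that $X^nZ=X^{\ge n}F=FY^{\ge n}$ for every $n\ge k$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:existence}. Theorem~\ref{thm:main} follows by applying it to the closed witness $X^*Z$, since $X^n(X^*Z)=X^{\ge n}Z$ is again a witness. (If $X$ or $Y$ is empty, Theorem~\ref{thm:main} holds with $F=\emptyset$.) We also obtain a characterisation of conjugacy.

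\begin{corollary}\label{cor:tfae}
For proper regular languages $X$ and $Y$, the following are equivalent.
\begin{enumerate}
\item $X$ and $Y$ are conjugate.
\item $(X,Y)$ has a nonempty regular witness.
\item $X^b$ and $Y^b$ are conjugate for some $b\ge1$.
\end{enumerate}
If $X$ and $Y$ are finite, these are also equivalent to the following.
\begin{enumerate}
\item[4.] $X^{\ge k}F=FY^{\ge k}$ for some $k\ge1$ and some nonempty finite set $F$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives $(1)\Rightarrow(2)$ and $(1)\Rightarrow(4)$. The implication $(2)\Rightarrow(3)$ is trivial, and $(3)\Rightarrow(1)$ follows from Proposition~\ref{prop:basic}(d). For $(4)\Rightarrow(3)$, let $R=X^{\ge k}F=FY^{\ge k}$. Since $X^kX^{\ge k}=X^{\ge k}X^{\ge k}$, and likewise for $Y$, we have
\[X^kR=X^{\ge k}R=X^{\ge k}FY^{\ge k}=RY^{\ge k}=RY^k.\qedhere\]
\end{proof}

When the factor $X^k$ can be cancelled, the witness itself is regular. The next corollary applies to every prefix code, but it constrains only one word of $X$.

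\begin{corollary}\label{cor:singular}
Let $X$ and $Y$ be proper regular languages. Suppose that some $x\in X$ is neither a prefix nor an extension of another word of $X$. Then every closed witness $Z$, and in particular $W_1$, is regular. If $X$ and $Y$ are finite, then $Z=X^*F$ for a finite set $F$.
\end{corollary}

\begin{proof}
The hypothesis gives $(x^k)^{-1}(X^kS)=S$ for every language $S$. Take $k$ and $F$ from Theorem~\ref{thm:witness}, and apply this identity to $S=Z$ and to $S=X^*F$.
\end{proof}

For centralisers, Theorem~\ref{thm:witness} has the following form.

\begin{corollary}\label{cor:ideal}
Let $X$ be a proper regular language. For all large $k$, the language $X^kC(X)$ is a regular two-sided ideal of the monoid $C(X)$. If $X$ is finite, this ideal is finitely generated as a semigroup.
\end{corollary}

\begin{proof}
The language $C=C(X)$ is a monoid containing $X$, because $\{\eps\}$, $X$ and $CC$ commute with $X$. Since $X^kC=CX^k$, the language $X^kC$ is an ideal of $C$. It is regular by Theorem~\ref{thm:witness}. If $X$ is finite, then $X^kC=X^{\ge k}F$ with $F\subseteq C$ finite, and we may add $\eps$ to $F$. The finite set $(X^k\cup\dots\cup X^{2k-1})F$ then generates $X^kC$.
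\end{proof}

\subsection{Regularity Theorem for the Largest Witness}

Let $W=\bigcup_{b\ge1}W_b$. Write $v\equiv w$ if $v^{-1}X^*=w^{-1}X^*$ and $Y^*v^{-1}=Y^*w^{-1}$. For regular $X$ and $Y$, this equivalence has finitely many classes, and each of them is regular.

\begin{theorem}[Power Theorem]\label{thm:power}
Let $X$ and $Y$ be proper regular languages.
\begin{enumerate}
\item The language $W$ is regular. There is $p\ge1$ such that $W_b=W$ for every positive multiple $b$ of $p$.
\item Suppose that $X$ and $Y$ are finite, and let $H$ be the union of the $\equiv$-classes that meet $W$. For all sufficiently large $b$, the language $W_b$ is obtained from $H$ by removing finitely many words. In particular, it is regular.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:largest}. For $X=Y$ we have $W_b=C(X^b)$, so Theorem~\ref{thm:conway} follows, with Remark~\ref{rem:proper} covering the languages that are not proper. Item 2 gives more for a finite proper $X$. Up to finitely many words, the centralisers of all its high powers coincide, and they are recognised by the syntactic monoid of $X^*$.

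\section{Existence of a Regular Witness}\label{sec:existence}

This section proves Theorem~\ref{thm:witness}. The languages $X$ and $Y$ are proper and regular. The following lemma answers Question~\ref{q:replace}. It does not require $w$ to belong to $Z$, and it puts no bound on the length of $w$.

\begin{lemma}[Transfer Lemma]\label{lem:transfer}
Let $Z$ be an $n$-witness, let $v\in Z$ with $|v|\le n$, and let $v\preceq w$.
\begin{enumerate}
\item Every $y\in Y^n$ has a suffix $z\in Z$ such that $wy\in X^{\ge n}z$.
\item Every $x\in X^n$ has a prefix $z\in Z$ such that $xw\in zY^{\ge n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove Item 1, the other being symmetric. Since $vy\in ZY^n=X^nZ$, we have $vy=xz$ with $x\in X^n$ and $z\in Z$. As $|x|\ge n\ge|v|$, there is a word $t$ with
\[x=vt\qquad\text{and}\qquad y=tz.\]
The Replacement Lemma gives $wt\in X^{\ge n}$. Hence $wy=(wt)z\in X^{\ge n}z$.
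\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
Let $B$ be a basis of $Z$, and choose $k\ge1$ such that every word of $B$ has length at most $k$. Since $Z$ is closed, $X^{\ge n}Z=X^nZ$ and $ZY^{\ge n}=ZY^n$ for all $n$.

\emph{Item 1.} Let $n\ge k$. By Proposition~\ref{prop:basic}(a), $Z$ is an $n$-witness. The Transfer Lemma gives the first inclusion in
\[(\up B)Y^n\subseteq X^{\ge n}Z=X^nZ=ZY^n\subseteq(\up B)Y^n.\]
So $X^nZ=(\up B)Y^n$, which is regular by the Basis Lemma.

\emph{Item 2.} Let $L$ be the largest length of a word of $X\cup Y$, and let $F$ be the set of words of $Z$ of length at most $kL$. Apply the Transfer Lemma with $n=k$ to each $w\in Z$. The word $z$ that it provides is a factor of a word of $Y^k$ or of $X^k$, so it belongs to $F$. Hence
\[ZY^k\subseteq X^{\ge k}F\subseteq X^kZ\qquad\text{and}\qquad X^kZ\subseteq FY^{\ge k}\subseteq ZY^k.\]
All these languages are therefore equal. For $n\ge k$, multiplying by $X^{n-k}$ on the left gives $X^nZ=X^{\ge n}F$. Multiplying by $Y^{n-k}$ on the right gives $ZY^n=FY^{\ge n}$. Since $X^nZ=ZY^n$, this completes the proof.
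\end{proof}

\section{The Largest Witness of a Power}\label{sec:largest}

This section proves Theorem~\ref{thm:power}. One cannot simply take a basis of $W_b$ and then increase $b$, because the basis would change with $b$. We therefore take a basis of the union $W$.

\subsection{For a Pair of Regular Languages}

Let $B$ be a basis of $W$. Each of its finitely many words lies in some $W_b$. By Proposition~\ref{prop:basic}(a), there is $p\ge1$ such that $B\subseteq W_p$ and every word of $B$ has length at most $p$.

The language $W_p$ is a closed $p$-witness. The Transfer Lemma, with $Z=W_p$ and $n=p$, gives
\[(\up B)Y^p\subseteq X^{\ge p}W_p=X^pW_p\qquad\text{and}\qquad X^p(\up B)\subseteq W_pY^{\ge p}=W_pY^p.\]
By Proposition~\ref{prop:basic}(e), $\up B\subseteq W_p$. Consequently
\[\up B\subseteq W_p\subseteq W\subseteq\up B.\]
So $W=W_p=\up B$, and this language is regular by the Basis Lemma. If $b$ is a positive multiple of $p$, then $W_p\subseteq W_b\subseteq W$. This proves Item 1. \qed

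\subsection{For a Pair of Finite Languages}

Let $X$ and $Y$ be finite, and let $L$ be the largest length of their words. Every factorisation of a long word now has many factors. The surplus lets the defender move into $W_1$, after which the exponent no longer matters.

Choose a representative from $W$ in each $\equiv$-class that meets $W$. Replacing $p$ by a multiple, we may assume that $W=W_p$ and that all representatives have length at most $p$.

\begin{claim}\label{cl:long}
If $w\in H$ and $|w|\ge2pL$, then $wY^p\subseteq X^pW_1$ and $X^pw\subseteq W_1Y^p$.
\end{claim}

\begin{proof}
Let $v$ be the representative with $v\equiv w$, and let $y\in Y^p$. As in the Transfer Lemma, $y=tz$ with $vt\in X^p$ and $z\in W_p$. Since $v\equiv w$, the word $wt$ belongs to $X^*$. Its length is at least $2pL$, so it belongs to $X^{\ge2p}$. Using that $W_p$ is closed, and then Proposition~\ref{prop:basic}(d), we get
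\[wy=(wt)z\in X^{\ge2p}W_p\subseteq X^pX^{p-1}W_p\subseteq X^pW_1.\]
The second inclusion of the claim is symmetric.
\end{proof}

Let $b\ge p$, and let $w$ be as in Claim~\ref{cl:long}. Then
\[wY^b\subseteq X^pW_1Y^{b-p}=X^bW_1\subseteq X^bW_b,\]
and symmetrically $X^bw\subseteq W_bY^b$. By Proposition~\ref{prop:basic}(e), $w\in W_b$. Hence
\[\{w\in H\mid |w|\ge2pL\}\subseteq W_b\subseteq W\subseteq H.\]
This proves Item 2. \qed

\begin{remark}
Some authors define the centraliser as the largest subset of $A^+$ that commutes with $X$. The proofs in this section apply unchanged to the largest $b$-witnesses contained in $A^+$, because $v\preceq\eps$ holds only for $v=\eps$. So Theorem~\ref{thm:conway} holds under either definition.
\end{remark}

\section{Deciding Conjugacy of Regular Languages}\label{sec:deciding}

By Corollary~\ref{cor:tfae} and Remark~\ref{rem:proper}, conjugacy of regular languages has a semi-decision procedure: enumerate the nonempty regular languages $Z$, and test $XZ=ZY$ for each. We now show that the search cannot be bounded. The construction uses only one of the two inclusions in \eqref{eq:conj}.

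\begin{theorem}\label{thm:gap}
From a two-counter machine $M$ one can compute finite proper languages $X\subseteq Y$ with the following properties.
\begin{enumerate}
\item If $M$ halts, then $Y^k$ is a witness of $(X,Y)$ for some $k$.
\item If $M$ does not halt, then $Z=\emptyset$ is the only solution of $ZY\subseteq XZ$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:noncomp}
The semi-decision procedure is optimal: conjugacy of regular languages is $\Sigma^0_1$-complete. Moreover, the following hold already for finite $X$ and $Y$.
\begin{enumerate}
\item No computable function of $X$ and $Y$ bounds the size of a smallest automaton for a nonempty witness, when there is one.
\item No algorithm computes an automaton for $W$.
\item No algorithm computes an automaton for the largest solution of $ZY\subseteq XZ$.
\end{enumerate}
\end{corollary}

\begin{proof}
Halting of two-counter machines from zero counters is $\Sigma^0_1$-complete \cite{Min}. For the pairs of Theorem~\ref{thm:gap}, it is equivalent to conjugacy. It is also equivalent to the nonemptiness of $W$, by Corollary~\ref{cor:tfae}, and to the nonemptiness of the language in Item 3. A bound as in Item 1, or an algorithm as in Item 2 or 3, would therefore decide it.
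\end{proof}

\subsection{The Two Languages}

We regard $M$ as a finite directed graph with an initial state $q_0$. Its edges, called \emph{transitions}, are labelled $\mathsf{inc}_c$, $\mathsf{dec}_c$ or $\mathsf{zero}_c$, where $c\in\{1,2\}$. Each state has no outgoing transition, or one $\mathsf{inc}_c$, or one $\mathsf{dec}_c$ and one $\mathsf{zero}_c$. A path $t_1\cdots t_n$ from $q_0$ is \emph{legal} if, starting from zero counters, it applies $\mathsf{dec}_c$ only when counter $c$ is positive and $\mathsf{zero}_c$ only when it is zero. The machine \emph{halts} if its legal paths have bounded length.

There are four \emph{tests} $j=(c,\pm)$. For a transition $t$, let $\delta_{(c,+)}(t)\in\{-1,0,1\}$ be the change it makes to counter $c$, and let $\delta_{(c,-)}=-\delta_{(c,+)}$. Extend these maps additively to paths. Let $T_{(c,+)}$ be the set of $\mathsf{zero}_c$ transitions, and $T_{(c,-)}$ the set of $\mathsf{dec}_c$ transitions. By looking at the first violation, we see that $t_1\cdots t_n$ is illegal if and only if
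\begin{equation}\label{eq:illegal}
t_m\in T_j\quad\text{and}\quad\delta_j(t_1\cdots t_m)\ge1\qquad\text{for some }m\le n\text{ and some test }j.
\end{equation}

Add a state $\iota$ and a transition $t_0$ from $\iota$ to $q_0$. Subdivide every transition $t$ by new vertices, which receive, in order, the colours
\[\lambda,\ \mu,\ \rho,\quad\underbrace{j,\dots,j}_{2+\delta_j(t)}\ \text{ for each test $j$ in turn},\quad\lambda,\ \mu,\ \rho.\]
For $t_0$ the test colours are omitted. States have no colour. Let $E$ be the set of edges of the subdivided graph. The alphabet is $E\cup\{\#\}$.

A \emph{walk} is a word of $E^+$ that is a path in this graph. For a colour $\gamma$, a \emph{$\gamma$-step} is a walk that starts at $\iota$ or at a $\gamma$-vertex, ends at a $\gamma$-vertex, and has no $\gamma$-vertex in between. Every transition other than $t_0$ carries every colour, so there are finitely many steps. The language $Y$ consists of the following words.
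\begin{enumerate}
\item[(Y1)] The steps of all colours.
\item[(Y2)] The \emph{double steps}: the walks that are products of two $j$-steps, for a test $j$.
\item[(Y3)] The \emph{exits}: for each test $j$ and each $t\in T_j$, the walk inside $t$ from its last $j$-vertex to its second $\mu$-vertex.
\item[(Y4)] The words $s\,ee's'$, where $e,e'\in E$, $ee'$ is not a walk, and $s,s'\in E^*$ have length at most $\ell$. Here $\ell$ is the largest length of a word in (Y1)--(Y3).
\item[(Y5)] The word $\#$, and the words $e\#$ for every edge $e$ incident with a $\mu$-vertex.
\end{enumerate}
Let $y_0$ be the unique $\mu$-step that starts at $\iota$, and put $X=Y\setminus\{y_0\}$.

The walks in $Y$ are the words of (Y1)--(Y3). Suppose that such a walk starts at a vertex of colour $\gamma$. If $\gamma\in\{\lambda,\mu,\rho\}$, it is a $\gamma$-step. If $\gamma$ is a test, it is a $\gamma$-step, a double $\gamma$-step or an exit.

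\subsection{When the Machine Halts}

The colours $\lambda$ and $\rho$ allow us to avoid $y_0$ whenever the words that follow it stop forming a walk.

\begin{lemma}\label{lem:break}
Let $u=y_0y_1\cdots y_i$ be a walk whose factors $y_0,\dots,y_i$ are $\mu$-steps. If $y\in Y$ and $uy$ is not a walk, then $uy\in X^{i+2}$.
\end{lemma}

\begin{proof}
Write $u=u'd$ with $d\in E$. We first show that
\begin{equation}\label{eq:shift}
u'\in X^{i+1}\qquad\text{and}\qquad ue\in X^{i+1}\quad\text{for every }e\in E.
\end{equation}
The walk $u'$ is a product of $i+1$ $\lambda$-steps. If $ue$ is a walk, it is a product of $i+1$ $\rho$-steps. Suppose that it is not, so that $de$ is not a walk. If $i=0$, then $ue$ belongs to (Y4). If $i\ge1$, write $y_0\cdots y_{i-1}=u''d'$ with $d'\in E$. Then $u''$ is a product of $i$ $\lambda$-steps, and $d'y_ie$ belongs to (Y4). This proves \eqref{eq:shift}.

It now suffices to show that either $dy\in X$, or $y=ey'$ with $e\in E$ and $y'\in X$.
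\begin{itemize}
\item If $y$ is a walk, then $d$ followed by the first letter of $y$ is not a walk. So $dy$ belongs to (Y4).
\item Let $y=s\,ee's'$ belong to (Y4). If $s=\eps$, then $dy$ belongs to (Y4). Otherwise, deleting the first letter of $y$ leaves a word of (Y4).
\item If $y=\#$, then $dy$ belongs to (Y5). If $y=e\#$, take $y'=\#$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}, Item 1]
Choose $N\ge1$ such that no path of length $N$ is legal, and let $k=2N+1$. Since $XY^k\subseteq Y^{k+1}$, it suffices to prove that $y_0y_1\cdots y_k\in XY^k$ for all $y_1,\dots,y_k\in Y$. Let $i\le k$ be largest such that $y_0\cdots y_i$ is a walk. Then $y_0,\dots,y_i$ are all $\mu$-steps. If $i<k$, Lemma~\ref{lem:break} gives the result.

Suppose that $i=k$. The walk follows $t_0t_1\cdots t_N$ up to the second $\mu$-vertex of $t_N$, for some path $t_1\cdots t_N$ of $M$. This path is illegal. Take $m$ and $j$ from \eqref{eq:illegal}, and put $\delta=\delta_j(t_1\cdots t_m)$, so that $1\le\delta\le m$.

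The prefix $y_0\cdots y_{2m+1}$ ends at the second $\mu$-vertex of $t_m$ and passes through $2m+\delta$ vertices of colour $j$. It is therefore a product of $2m+\delta$ $j$-steps and an exit. Merge $\delta-1$ disjoint pairs of consecutive steps into double steps. This gives $y_0\cdots y_{2m+1}\in X^{2m+2}$, and the result follows.
\end{proof}

\subsection{When the Machine Does Not Halt}

Let $t_1t_2\cdots$ be the infinite legal path of $M$. For $n\ge1$, let $w_n$ be the walk that follows $t_0t_1t_2\cdots$ from $\iota$ up to the $n$-th visit of a $\mu$-vertex. Then $w_n\in Y^n$. The next lemma shows that every way of starting this walk within $X$ can be punished.

\begin{lemma}\label{lem:punish}
Let $x\in X$ be a prefix of $w_n$. There is $\tau\in Y$ such that, for all $h\ge0$, every factorisation of $w_n\tau\#^h$ into words of $Y$ that begins with $x$ has at most $n+h$ factors.
\end{lemma}

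\begin{proof}
The word $x$ is a step or a double step of some colour $\gamma\ne\mu$. Let $e$ be the edge that leaves the end of $w_n$. Put $\tau=e\#$ if $\gamma=\lambda$, and $\tau=\#$ otherwise.

The letter $\#$ occurs in words of $Y$ only in the last position. So a factorisation consists of walks $x=x_1,\dots,x_g$, then one word of (Y5), and then $h$ copies of $\#$. Let $o$ be the vertex at which $x_g$ ends. The word of (Y5) contains at most one edge. Hence $o$ has colour $\mu$ or $\rho$ if $\gamma=\lambda$, and colour $\lambda$ or $\mu$ otherwise.

If $\gamma\in\{\lambda,\rho\}$, then all of $x_1,\dots,x_g$ are $\gamma$-steps, so $o$ has colour $\gamma$. This is impossible, and no such factorisation exists.

Suppose that $\gamma$ is a test $j$. Since $o$ does not have colour $j$, one of the walks is an exit, inside some $t_m\in T_j$. All later walks are $\mu$-steps, so $o$ has colour $\mu$ and $x_1\cdots x_g=w_n$. By legality, $\delta_j(t_1\cdots t_m)\le0$, so at most $2m$ factors precede the exit. The exit ends at the $(2m+2)$-nd visit of a $\mu$-vertex, so $n-2m-2$ of the walks follow it. Thus $g\le n-1$, and the total number of factors is $g+1+h\le n+h$.
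\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}, Item 2]
Suppose that $Z\ne\emptyset$ and $ZY\subseteq XZ$. By induction, $ZY^n\subseteq X^nZ$ for all $n$. Let $z_0$ be a shortest word of $Z$, and let $k=|z_0|$.

We have $z_0\#^k\in X^kZ$. This word has length $2k$, and the words of $X^k$ and of $Z$ have length at least $k$. Hence $\#^k\in Z$. It follows that $\#^kw_{k+1}\in X^{k+1}Z$. The only word of $X$ that begins with $\#$ is $\#$ itself, so $w_{k+1}=xz$ with $x\in X$ and $z\in Z$.

Take $\tau$ from Lemma~\ref{lem:punish} for this $x$ and $n=k+1$, and let $N=|z\tau|$. Since $\tau\#^N\in Y^{N+1}$, we have
\[z\tau\#^N=x_1\cdots x_{N+1}z'\qquad\text{with }x_1,\dots,x_{N+1}\in X\text{ and }z'\in Z.\]
The product $x_1\cdots x_{N+1}$ is longer than $z\tau$, so $z'=\#^i$ with $k\le i\le N$. Therefore
\[w_{k+1}\tau\#^{N-i}=x\,x_1\cdots x_{N+1}.\]
This factorisation has $N+2$ factors, whereas Lemma~\ref{lem:punish} allows at most $(k+1)+(N-i)\le N+1$. This contradiction completes the proof.
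\end{proof}

\section{Conclusion}\label{sec:conclusion}

For regular languages without the empty word, every solution of $XZ=ZY$ becomes regular after multiplication by $X^{\ge k}$ for large $k$, and the largest solution is regular for a suitable pair of powers. For finite languages, the product $X^{\ge k}Z$ has the shape given by the Lyndon--Sch\"utzenberger theorem, with a finite set in place of the short word.

Three questions are left open. First, for an infinite regular language $X$ we obtain a regular centraliser only for the multiples of some exponent. We do not know whether $C(X^b)$ is regular for all large $b$, as it is for finite $X$. Second, the pairs in Section~\ref{sec:deciding} have $X\ne Y$, so the language $\bigcup_bC(X^b)$ might still be computable from $X$. Third, Theorem~\ref{thm:main} describes a witness only up to multiplication by $X^{\ge k}$. Kunc's example rules out a regular description of all closed witnesses, but it may be possible to say more about $X^kZ$ when $Z$ is not closed.

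\end{document}
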